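\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Uncut}{\mathrm{Uncut}}

\begin{document}
\title[Hardness above the uniqueness threshold]{A Short Proof of Hardness above the Uniqueness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sly proved that, unless NP$=$RP, the hardcore partition function has no FPRAS on graphs of
maximum degree $d$ when the fugacity $\lambda$ is slightly larger than the tree uniqueness
threshold $\lambda_c(d)$. Later work extended this to all $\lambda>\lambda_c(d)$. We give a short,
self-contained proof for all $d\geq3$ and $\lambda>\lambda_c(d)$.

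The gadget is a random regular bipartite graph with some marked edges. With the spins on those
edges fixed, its partition function is bounded above by a first moment and below by a
deterministic inequality of Bethe type, which we prove by induction on the edges. The bounds agree
up to a polynomial factor, and this suffices for a reduction from exact MAX-CUT. The proof uses no
second moment, small graph conditioning, reconstruction estimate, local weak convergence,
expansion or PCP theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the hardcore model with fugacity $\lambda>0$, an independent set $\sigma$ of a graph $G$ has
weight $\lambda^{|\sigma|}$. The total weight $Z_G$ is the partition function. On the infinite
$d$-regular tree the model has a unique Gibbs measure exactly when $\lambda$ is at most
\[
\lambda_c(d)=\frac{(d-1)^{d-1}}{(d-2)^d},
\]
see~\cite{Kelly}. Below this value Weitz~\cite{Weitz} approximates $Z_G$ in polynomial time on all
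graphs of maximum degree $d$. The main theorem of Sly~\cite{Sly} says that the problem is hard on
an interval $\lambda_c(d)<\lambda<\lambda_c(d)+\varepsilon(d)$. We give a new and simpler proof
of that theorem, which needs no upper bound on $\lambda$.

\begin{maintheorem}\label{t:main}
Let $d\geq3$ and $\lambda>\lambda_c(d)$. If the hardcore partition function with fugacity
$\lambda$ has a fully polynomial randomized approximation scheme (FPRAS) on graphs of maximum
degree at most $d$, then NP$=$RP.
\end{maintheorem}

Since $\lambda_c(6)=3125/4096<1$, the second theorem of~\cite{Sly}, proved there with computer
assistance, follows at once.

\begin{maintheorem}\label{t:lambda1}
Let $d\geq 6$. If the number of independent sets has an FPRAS on graphs of maximum degree at most
$d$, then NP$=$RP.
\end{maintheorem}

We quote two facts from complexity theory: MAX-CUT on simple unweighted graphs is
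NP-complete~\cite{GJS}, and NP$\,\subseteq\,$BPP implies NP$=$RP~\cite{Ko}. Apart from these and
textbook inequalities for entropy, everything is proved below.

\subsection{Background and Previous Results}

Random regular bipartite graphs were introduced as hardness gadgets by Dyer, Frieze and
Jerrum~\cite{DFJ}. Mossel, Weitz and Wormald~\cite{MWW} showed that just above $\lambda_c$ the
model on these graphs splits into two phases, and conjectured Theorem~\ref{t:main}. Sly~\cite{Sly}
built from them a gadget whose terminal spins are nearly independent given the phase, and used it
to encode MAX-CUT. His analysis combines a second moment computation, small graph conditioning and
a concentration estimate for reconstruction on trees.

The full range $\lambda>\lambda_c$ has been reached in two ways. Galanis, Ge,
\v{S}tefankovi\v{c}, Vigoda and Yang~\cite{GGSVY} and Galanis, \v{S}tefankovi\v{c} and
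Vigoda~\cite{GSVising} completed the second moment analysis. The latter authors then simplified
its optimization step using matrix norms~\cite{GSVmulti}, while retaining small graph
conditioning. Sly and Sun~\cite{SlySun} gave the simplest earlier proof that we know. They avoid
the second moment by computing the limiting free energy through interpolation. From it they derive
the local weak limit of each phase on bipartite expanders, and then approximate independence of
the terminals. Their reduction starts from the inapproximability of MAX-CUT, and so from the PCP
theorem. Recently Ju, Liu and Yin~\cite{JLY} used finer moment estimates to obtain hardness when
$\lambda$ tends to $\lambda_c$ with the size of the graph.

\subsubsection{The Bethe lower bound}
Ruozzi~\cite{Ruozzi}, settling a conjecture of Sudderth, Wainwright and Willsky~\cite{SWW}, proved
that the Bethe approximation is a lower bound on the partition function of an attractive binary
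model. This includes the hardcore model on a bipartite graph, and our Lemma~\ref{l:bethe} is that
case of his theorem. His proof goes through graph covers. Ours is an induction in the style of
Gurvits's capacity method~\cite{Gurvits}, as developed by Anari and Oveis Gharan~\cite{AO} and by
Straszak and Vishnoi~\cite{SV}. In particular, \cite{SV} derives Bethe lower bounds from an
iterated correlation inequality analogous to~\eqref{e:swap}. The closest use of Ruozzi's theorem
to ours is by Galanis and \v{S}tefankovi\v{c}~\cite{GS}, who apply it to the unconditioned
partition function of a regular bipartite graph in their work on sampling.

\subsection{Proof Techniques}

We keep the design of Sly's reduction. Each vertex of a MAX-CUT instance $H$ becomes a gadget, and
each edge becomes many links between two gadgets. As in~\cite{SlySun}, room for the links is made
by deletions from a regular graph. What changes is the property required of the gadget, and its
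proof.

Let $G$ be a random $d$-regular bipartite graph with $n$ vertices on each side and a few marked
edges. Let $Z_G(\eta)$ be its partition function with the spins on the marked edges fixed to
$\eta$. We compare $Z_G(\eta)$ with an explicit quantity $\bar Z(\eta)$, proportional to a sum of
two product measures. Counting gives $\E Z_G(\eta)\leq n^{O(1)}\bar Z(\eta)$. The Bethe bound gives
$Z_G(\eta)\geq\frac14\bar Z(\eta)$ for \emph{every} $\eta$, as soon as the marked edges have
disjoint tree neighbourhoods. This second step is the main point of the paper. It takes the place
of both the second moment and the analysis of the Gibbs measure within a phase.

The partition function of the linked graph is a sum of products with one factor $Z_G(\eta)$ per
gadget. The lower bound applies term by term, and the upper bound needs one use of Markov's
inequality. We lose a polynomial factor per gadget, while one edge of $H$ is worth an exponential
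factor. (Losses of this size are also tolerated in~\cite{NPWW}, and estimates for the linked system
as a whole are used for dense Ising models in~\cite{GSVdense}.) We never have to define the phase
of a configuration or to prove that any random variable is concentrated.

\subsection{Preliminaries}\label{s:prelim}

Fix $d\geq3$ and $\lambda>\lambda_c(d)$, and put $b=d-1$. All constants may depend on $d$ and
$\lambda$. We identify an independent set with its indicator vector $\sigma$ and write $I(G)$ for
the family of independent sets. Parallel edges do not affect $I(G)$, but we count them in degrees.
We write $S(\cdot)$ for the entropy of a probability vector and $D(\cdot\|\cdot)$ for relative
entropy. As an argument of $S$ or $D$, a number $t\in[0,1]$ stands for the vector $(t,1-t)$.

In a bipartite graph with a left and a right side, an independent set puts each edge in one of the
\emph{states} $10$, $01$, $00$, where the first digit is the spin of the left end. Let $\cT$ be the
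triangle of probability vectors $\rho=(\alpha,\beta,\gamma)$ on these three states, in this order.
Define
\[
\Phi(\rho)=(\alpha+\beta)\log\lambda+d\,S(\rho)-b\,S(\alpha)-b\,S(\beta),
\qquad \Phi^*=\max_{\cT}\Phi .
\]
The following calculus lemma is the only place where $\lambda>\lambda_c$ enters. Its content is
known~\cite{DFJ,MWW,GSVmulti}; we give a short proof in Section~\ref{s:calculus}.

\begin{lemma}\label{l:phi}
The maximum $\Phi^*$ is attained at exactly two points, $\pi^+=(p^+,p^-,p^0)$ and
$\pi^-=(p^-,p^+,p^0)$, where $p^+>p^->0$ and $p^0>0$. Moreover:
\begin{enumerate}[\upshape(a)]
\item $\lambda(p^0)^d=p^\pm(1-p^\pm)^b$;
\item the numbers $q^\pm=p^\pm/(1-p^\mp)$ satisfy $b^2q^+q^-<1$;
\item for some $c>0$ we have $\Phi(\rho)\leq\Phi^*-c\min_\pm\|\rho-\pi^\pm\|_\infty^2$ on all of
$\cT$.
\end{enumerate}
\end{lemma}

\subsection{Comments and Open Problems}

Our gadget estimate is weaker than Sly's, since it determines $Z_G(\eta)$ only up to a polynomial
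factor. We also do not pursue the refinements in~\cite{SlySun}, namely regular instances,
approximation factors exponential in the number of vertices, and the Ising model. The lower bound
depends on the monotonicity of two-spin systems on bipartite graphs. It would be interesting to
find a substitute for the multi-spin models of~\cite{GSVmulti}.

Section~\ref{s:reduction} states the gadget estimate and deduces the theorems from it.
Sections~\ref{s:upper} and~\ref{s:lower} prove its upper and lower halves, and
Section~\ref{s:calculus} proves Lemma~\ref{l:phi}.

\section{Proof of Theorems~\ref{t:main} and~\ref{t:lambda1}}\label{s:reduction}

\subsection{Construction of $G$}

The random multigraph $G=G(n,m)$ has $n$ left and $n$ right vertices. Its edges are those of $d$
independent uniform perfect matchings between the sides. It also carries \emph{marked edges}
$e_1,\dots,e_m$, chosen independently and uniformly from its $dn$ edges.

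Let $\ell$ be the largest even integer with $b^\ell\leq n^{1/4}$. List the two ends of each marked
edge, and give them depth $0$. For each listed vertex of depth less than $\ell$, list as its
children the other ends of its $b$ remaining edges. We call $G$ \emph{good} if all the listed
vertices are distinct. In that case the edges traversed form a forest $F$, in which a $b$-ary tree
of depth $\ell$ hangs from each end of each marked edge.

For $\eta\in\{10,01,00\}^m$ let $Z_G(\eta)$ be the total weight of the independent sets which put
$e_i$ in state $\eta_i$ for every $i$. Define
\[
Q^\pm(\eta)=\prod_{i=1}^m\pi^\pm(\eta_i),\qquad
\bar Z(\eta)=e^{n\Phi^*}\bigl(Q^+(\eta)+Q^-(\eta)\bigr).
\]

\begin{theorem}\label{t:gadget}
For all sufficiently large $n$ and all $0\leq m\leq n^{1/8}$:
\begin{enumerate}[\upshape(i)]
\item $G$ is good with probability $1-O(n^{-1/4})$;
\item $\E Z_G(\eta)\leq n^{2d+1}\bar Z(\eta)$ for every $\eta$;
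\item if $G$ is good, then $Z_G(\eta)\geq\frac14\bar Z(\eta)$ for every $\eta$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are proved in Section~\ref{s:upper}, and part (iii) in Section~\ref{s:lower}.

\subsection{Reduction to Max-Cut}

Let $H$ be a multigraph with $h$ vertices and at most $h^2$ edges, where $h$ is large. Loops are
allowed and count twice in degrees. For $Y\in\{+,-\}^{V(H)}$ let $\Uncut(Y)$ be the number of
edges whose ends have the same sign, and let $\Uncut(H)=\min_Y\Uncut(Y)$. Put $k=h^3$ and
$n=h^{48}$, and construct a random graph $H^G$ as follows.
\begin{itemize}
\item For each $a\in V(H)$ take an independent sample $G_a$ of $G(n,2k\deg a)$. Note that
$2k\deg a\leq4h^5\leq n^{1/8}$. If some $G_a$ is not good, let $H^G$ be a single vertex and stop.
\item Divide the marked edges into pairs, by a fixed rule on their indices, so that each edge $aa'$
of $H$ receives $2k$ pairs, each with one member in $G_a$ and the other in $G_{a'}$. Call $k$ of
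these \emph{left pairs} and the other $k$ \emph{right pairs}.
\item For each left pair, delete the two right ends and join the two left ends by a new edge. For
each right pair, delete the two left ends and join the two right ends. Finally merge parallel
edges.
\end{itemize}
The marked edges of a good gadget are vertex-disjoint, so a vertex gains at most one edge, and
only if it loses a neighbour. Hence $H^G$ has maximum degree at most $d$. It is constructed in
time polynomial in $h$.

\begin{lemma}\label{l:cut}
Let $\kappa=-\log\bigl(1-(p^+-p^-)^2\bigr)>0$. With probability $1-O(1/h)$,
\[
\log Z_{H^G}=hn\Phi^*+2k|E(H)|\log p^0-\kappa k\,\Uncut(H)+O(h\log h).
\]
\end{lemma}

\begin{proof}
Call an assignment $(\eta_a)_{a\in V(H)}$ of states to all the marked edges \emph{admissible} if
every left pair has states $(00,00)$, $(10,00)$ or $(00,10)$, and every right pair has states
$(00,00)$, $(01,00)$ or $(00,01)$. Set
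\[
X=\sum_{\text{admissible}}\ \prod_a Z_{G_a}(\eta_a),\qquad
\bar X=\sum_{\text{admissible}}\ \prod_a\bar Z(\eta_a).
\]
By Theorem~\ref{t:gadget}(i), all the gadgets are good with probability $1-O(hn^{-1/4})$. On this
event $Z_{H^G}=X$, because deleting a vertex is the same as forcing it to be vacant, and
$X\geq4^{-h}\bar X$ by part~(iii). The gadgets are independent, so part~(ii) gives
$\E X\leq n^{(2d+1)h}\bar X$. By Markov's inequality $X\leq h\,n^{(2d+1)h}\bar X$ with probability
at least $1-1/h$. Thus $\log Z_{H^G}=\log\bar X+O(h\log h)$ with probability $1-O(1/h)$.

It remains to compute
\[
\bar X=e^{hn\Phi^*}\sum_{Y\in\{+,-\}^{V(H)}}\ \sum_{\text{admissible}}\ \prod_aQ^{Y_a}(\eta_a).
\]
The inner sum factorizes over the pairs. For an edge of $H$ whose ends have signs $s$ and $s'$,
each left pair contributes $p^0(p^0+p^s+p^{s'})$ and each right pair contributes
$p^0(p^0+p^{-s}+p^{-s'})$. If $s\neq s'$, the product of these two numbers is $(p^0)^2$. If
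$s=s'$, it is $(p^0)^2e^{-\kappa}$, since $p^0+2p^\pm=1\pm(p^+-p^-)$. Therefore
\[
\bar X=e^{hn\Phi^*}(p^0)^{2k|E(H)|}\sum_Ye^{-\kappa k\,\Uncut(Y)},
\]
and the last sum lies between its largest term and $2^h$ times that term.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:lambda1}]
Suppose that an FPRAS exists. Given a simple graph $H$ on $h$ vertices and an integer
$0\leq t\leq|E(H)|$, we decide whether $\Uncut(H)\leq t$. This is the MAX-CUT problem. We may assume
that $h$ is large.

Let $H_t$ be a multigraph on $h$ vertices with $t$ loops and $|E(H)|-t$ parallel edges joining two
distinct vertices, so that $\Uncut(H_t)=t$. Construct $H^G$ and $H_t^G$. Use the FPRAS to obtain
estimates $\hat Z$ and $\hat Z_t$ of their partition functions, each correct within a factor $2$
with probability at least $9/10$. The first two terms in Lemma~\ref{l:cut} are the same for $H$ and
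$H_t$. So with probability at least $4/5-o(1)$,
\[
\log(\hat Z/\hat Z_t)=\kappa h^3\bigl(t-\Uncut(H)\bigr)+O(h\log h),
\]
and then $\hat Z\geq2^{-h^2}\hat Z_t$ holds if and only if $\Uncut(H)\leq t$. (The test involves no
numerical constant depending on $\lambda$, so $\lambda$ may be any real number above $\lambda_c$.)
Thus MAX-CUT is in BPP, and NP$=$RP follows. Theorem~\ref{t:lambda1} is a consequence of the case
$d=6$, $\lambda=1$.
\end{proof}

\section{The partition function of $G$}\label{s:upper}

\begin{proof}[Proof of Theorem~\ref{t:gadget}(i)]
The list in the definition of a good graph has
$K=2m(1+b+\dots+b^\ell)\leq4n^{3/8}$ entries. Choose each marked edge by picking a uniform left
vertex and one of the $d$ matchings, and expose the list one entry at a time. Until the first
repetition, each new entry is either a uniform left vertex or the still unexposed partner of a
listed vertex in one of the matchings. In both cases it is uniform on a set of at least $n-K$
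vertices. So the probability of a repetition is at most $K^2/(n-K)=O(n^{-1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gadget}(ii)]
For $\rho=(\alpha,\beta,\gamma)\in\cT$ with $n\rho$ integral, let $Z^\rho$ be the total weight of
the independent sets with $\alpha n$ left and $\beta n$ right vertices. Since $G$ has a perfect
matching, every independent set is counted by some $Z^\rho$. A uniform perfect matching has no edge
inside a given vertex set of this shape with probability
$\binom{n-\beta n}{\alpha n}/\binom n{\alpha n}$. Hence
\[
\E Z^\rho=\lambda^{(\alpha+\beta)n}\binom{n}{\alpha n,\beta n,\gamma n}^{d}
\left[\binom n{\alpha n}\binom n{\beta n}\right]^{-b}\leq(n+1)^{2b}e^{n\Phi(\rho)},
\]
by the bounds $\binom{n}{\alpha n,\beta n,\gamma n}\leq e^{nS(\rho)}$ and
$\binom n{\alpha n}\geq e^{nS(\alpha)}/(n+1)$.

As $G$ is regular, under any independent set counted by $Z^\rho$ the state of a uniform edge has
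law exactly $\rho$. Averaging first over the marked edges, we get
\[
\E Z_G(\eta)=\sum_\rho\E Z^\rho\prod_{i=1}^m\rho(\eta_i).
\]
Given $\rho$, let $\pi^s$ be the nearer of $\pi^\pm$ and put $\delta=\|\rho-\pi^s\|_\infty$. Then
$\rho\leq e^{C\delta}\pi^s$ in each coordinate, where $C=1/\min\{p^-,p^0\}$. By
Lemma~\ref{l:phi}(c) the term indexed by $\rho$ is at most
\[
(n+1)^{2b}e^{n\Phi^*}Q^s(\eta)\,e^{Cm\delta-cn\delta^2}
\leq(n+1)^{2b}\bar Z(\eta)\,e^{C^2m^2/(4cn)}.
\]
There are at most $(n+1)^2$ terms and $m^2/n\to0$, so their sum is at most $n^{2d+1}\bar Z(\eta)$
for large $n$.
\end{proof}

\section{The Bethe lower bound}\label{s:lower}

In this section $G$ is deterministic. We first prove an inequality for an arbitrary bipartite
multigraph $G=(V,E)$, and then apply it to a good gadget.

Call $\tau\in[0,1]^V$ \emph{feasible} if $\tau_u+\tau_v\leq1$ for every edge $uv$. For an edge
$e=uv$ with left end $u$ write $\tau_e=(\tau_u,\tau_v,1-\tau_u-\tau_v)\in\cT$. The Bethe entropy
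of a feasible $\tau$ is
\[
B_G(\tau)=\sum_{e\in E}S(\tau_e)-\sum_{v\in V}(\deg v-1)S(\tau_v).
\]

\begin{lemma}\label{l:bethe}
For every bipartite multigraph $G$, every feasible $\tau$ and every $z\in(0,\infty)^V$,
\[
P_G(z):=\sum_{\sigma\in I(G)}\ \prod_{v\in V}z_v^{\sigma_v-\tau_v}\ \geq\ e^{B_G(\tau)}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume $0<\tau_v<1$ for all $v$. We use the weighted AM--GM inequality in the
form
\begin{equation}\label{e:amgm}
\sum_ia_i\geq e^{S(\rho)}\prod_ia_i^{\rho_i}
\end{equation}
for positive numbers $a_i$ and a probability vector $\rho$. We argue by induction on the number of
edges, for all $z$ at once. If there are no edges, then
$P_G(z)=\prod_v(z_v^{1-\tau_v}+z_v^{-\tau_v})\geq\prod_ve^{S(\tau_v)}$ by~\eqref{e:amgm}.

Otherwise fix an edge $e=uv$, and split $P_{G-e}(z)=A_{00}+A_{10}+A_{01}+A_{11}$ according to the
value of $(\sigma_u,\sigma_v)$. The first three terms are positive and add up to $P_G(z)$. We claim
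that
\begin{equation}\label{e:swap}
A_{00}A_{11}\leq A_{10}A_{01}.
\end{equation}
This is the usual exchange of a disagreement component (compare~\cite{BS}). Take independent sets
$J,J'$ of $G-e$ with $u,v\in J$ and $u,v\notin J'$. Let $K$ be the component of $u$ in the subgraph
of $G-e$ induced by $J\triangle J'$. A path in $K$ alternates between $J$ and $J'$, and also
between the two sides. So $K\cap J$ lies on the side of $u$, and $v\notin K$. The sets
$J'\triangle K$ and $J\triangle K$ are independent, because no edge joins $K$ to the rest of
$J\triangle J'$ or to $J\cap J'$. They contribute to $A_{10}$ and $A_{01}$ respectively, and the
product of their weights is that of $J$ and $J'$. Their symmetric difference is still
$J\triangle J'$, so $K$ and then $(J,J')$ can be recovered from them. This proves~\eqref{e:swap}.

Now multiply $z_u$ by $s$ and $z_v$ by $t$, where
\[
s\,\frac{A_{10}}{A_{00}}=\frac{\tau_u}{1-\tau_u},\qquad
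t\,\frac{A_{01}}{A_{00}}=\frac{\tau_v}{1-\tau_v}.
\]
Using in turn the induction hypothesis at this new point, \eqref{e:swap}, the values of $s$ and
$t$, and~\eqref{e:amgm}, we obtain
\begin{align*}
e^{B_{G-e}(\tau)}
&\leq s^{-\tau_u}t^{-\tau_v}\bigl(A_{00}+sA_{10}+tA_{01}+stA_{11}\bigr)\\
&\leq s^{-\tau_u}t^{-\tau_v}A_{00}\Bigl(1+s\frac{A_{10}}{A_{00}}\Bigr)
\Bigl(1+t\frac{A_{01}}{A_{00}}\Bigr)\\
&=e^{S(\tau_u)+S(\tau_v)}A_{10}^{\tau_u}A_{01}^{\tau_v}A_{00}^{1-\tau_u-\tau_v}\\
&\leq e^{S(\tau_u)+S(\tau_v)-S(\tau_e)}P_G(z).
\end{align*}
Since $B_G(\tau)=B_{G-e}(\tau)+S(\tau_e)-S(\tau_u)-S(\tau_v)$, the induction is complete.
\end{proof}

\subsection{Fixing the spins on the marked edges}

\begin{proof}[Proof of Theorem~\ref{t:gadget}(iii)]
Let $G$ be good and fix $\eta$. We show that
\begin{equation}\label{e:goal}
\log Z_G(\eta)\geq n\Phi^*+\log Q^+(\eta)-O(n^{-1/8}).
\end{equation}
Exchanging the two sides gives the same bound with $Q^-$. For large $n$ we then have
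$Z_G(\eta)\geq\frac12e^{n\Phi^*}Q^\pm(\eta)$ for both signs, and averaging gives~(iii).

\smallskip\noindent\emph{Step 1: the bound in terms of relative entropy.}
Let $\tau$ be any feasible vector which, on the ends of the marked edges, equals the spins
prescribed by $\eta$. Apply Lemma~\ref{l:bethe} with $z_v=\lambda$ at all other vertices. At the
ends of the marked edges let $z_v\to0$ if $\tau_v=0$ and $z_v\to\infty$ if $\tau_v=1$. The terms
which disagree with $\eta$ vanish in the limit, and we are left with
\[
\log Z_G(\eta)\geq\Psi(\tau):=B_G(\tau)+\log\lambda\sum_v\tau_v .
\]
Let $(p_v,q_v)$ be $(p^+,q^+)$ if $v$ is on the left and $(p^-,q^-)$ if $v$ is on the right. Put
$D_v=D(\tau_v\|p_v)$ and $D_e=D(\tau_e\|\pi^+)$. For every feasible $\tau$ we have
\begin{equation}\label{e:reparam}
\Psi(\tau)=n\Phi^*-\sum_eD_e+b\sum_vD_v,
\end{equation}
an instance of the reparametrization at a fixed point described in~\cite{WJW}. To check it, note
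that $S(\tau_e)+D_e$ and $S(\tau_v)+D_v$ are affine in $\tau$. Hence so is
$\Psi(\tau)+\sum_eD_e-b\sum_vD_v$, and the coefficient of $\tau_v$ in it is
\[
\log\lambda+d\log\frac{p^0}{p_v}-b\log\frac{1-p_v}{p_v}
=\log\frac{\lambda(p^0)^d}{p_v(1-p_v)^b}=0
\]
by Lemma~\ref{l:phi}(a). So this function is constant, and at $\tau=(p_v)$ it equals
$n\Phi(\pi^+)=n\Phi^*$.

\smallskip\noindent\emph{Step 2: the choice of $\tau$.}
On the ends of the marked edges $\tau$ is given by $\eta$. Continue down the forest $F$ by the rule
\[
\tau_w=q_w(1-\tau_v)\quad\text{for each child $w$ of $v$},
\]
and put $\tau_w=p_w$ outside $F$. Since $p_w=q_w(1-p_v)$, we have
$\tau_w-p_w=-q_w(\tau_v-p_v)$. The sides alternate down the tree and $\ell$ is even, so by
Lemma~\ref{l:phi}(b),
\begin{equation}\label{e:leaf}
|\tau_w-p_w|\leq(q^+q^-)^{\ell/2}\leq b^{-\ell}\quad\text{at every leaf $w$ of $F$.}
\end{equation}
We now check feasibility and evaluate~\eqref{e:reparam}, one type of edge at a time.
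\begin{itemize}
\item On a marked edge $e=e_i$ the vector $\tau_e$ is the point mass at $\eta_i$, so
$D_e=-\log\pi^+(\eta_i)$. These edges contribute $\log Q^+(\eta)$ to~\eqref{e:reparam}.
\item Let $e$ join $v$ to its child $w$. Clearly $\tau_v+\tau_w\leq1$. Under both $\tau_e$ and
$\pi^+$, the vertex $w$ is vacant if $v$ is occupied, and is occupied with probability $q_w$ if $v$
is vacant. The chain rule for relative entropy gives $D_e=D_v$. So for each $v$ of depth less than
$\ell$, the edges to its $b$ children cancel the term $bD_v$ exactly.
\item Let $e$ be an edge not in $F$. Each of its ends is a leaf of $F$ or lies outside $F$, so
$\|\tau_e-\pi^+\|_\infty\leq2b^{-\ell}$ by~\eqref{e:leaf}. All entries of $\pi^+$ are positive.
Hence $\tau_e\in\cT$ for large $n$, and $D_e=O(b^{-2\ell})$, as relative entropy is at most the
$\chi^2$-divergence. Moreover $D_e=0$ unless $e$ is one of the at most $2mb^{\ell+1}$ such edges
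that meet a leaf. Together these edges cost $O(mb^{-\ell})=O(n^{-1/8})$.
\end{itemize}
The terms $bD_v$ not yet used are nonnegative. This proves~\eqref{e:goal}.
\end{proof}

\section{The maxima of $\Phi$}\label{s:calculus}

\begin{proof}[Proof of Lemma~\ref{l:phi}]
Regard $\Phi$ as a function of $(\alpha,\beta)$, with $\gamma=1-\alpha-\beta$. It is continuous and
symmetric, and for $\alpha,\gamma>0$,
\begin{equation}\label{e:grad}
\partial_\alpha\Phi=\log\frac{\lambda\gamma^d}{\alpha(1-\alpha)^b}
\leq\log\frac{\lambda\gamma}{\alpha}.
\end{equation}
At a point with $\alpha=0<\gamma$, a small increase of $\alpha$ therefore increases $\Phi$. At a
point with $\gamma=0<\alpha$, a small decrease of $\alpha$ does. Up to symmetry these cases cover
the boundary of $\cT$. So every maximizer is an interior critical point, and (a) follows
from~\eqref{e:grad}.

In the interior put
\[
x=\frac\alpha\gamma,\qquad y=\frac\beta\gamma,\qquad
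r=\frac{xy}{(1+x)(1+y)}=\frac{\alpha\beta}{(1-\alpha)(1-\beta)}<1 .
\]
By~\eqref{e:grad} the critical points are the solutions of $x=f(y)$, $y=f(x)$, where
$f(t)=\lambda(1+t)^{-b}$. Differentiating once more,
\[
-\gamma\,\mathrm{Hess}\,\Phi=
\begin{pmatrix}(1+br)\frac{1+x}{x}&d\\ d&(1+br)\frac{1+y}{y}\end{pmatrix},
\qquad\text{with determinant}\quad\frac{(1-r)(1-b^2r)}{r}.
\]
Thus the Hessian is negative definite if $b^2r<1$ and indefinite if $b^2r>1$.

The decreasing function $f$ has a single fixed point $x_0$, given by $x_0(1+x_0)^b=\lambda$. The
increasing function $t(1+t)^b$ takes the value $\lambda_c$ at $t=1/(b-1)$. So $\lambda>\lambda_c$
gives $x_0>1/(b-1)$, that is, $x_0/(1+x_0)>1/b$. Hence $b^2r>1$ at $(x_0,x_0)$, and this point is
not a maximizer. By symmetry there is then a maximizer with $x>y$. It satisfies $y<x_0<x$, and
these three numbers are fixed points of $g=f\circ f$. A direct computation gives
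\[
g'(t)=b^2\lambda^2\varphi(t)^{-d},\qquad
\varphi(t)=(1+t)(1+f(t))=1+t+\lambda(1+t)^{1-b}.
\]
The function $\varphi$ is strictly convex, so $g'(t)=1$ has at most two solutions. By Rolle's
theorem there is one in $(y,x_0)$ and one in $(x_0,x)$, and $g$ has no fourth fixed point. The
maximizers are therefore exactly $(x,y)$ and $(y,x)$; we call the corresponding points of $\cT$
$\pi^+$ and $\pi^-$.

Since $x$ lies beyond both solutions of $g'=1$, strict convexity of $\varphi$ gives $g'(x)<1$. But
$g'(x)=f'(x)f'(y)=b^2r=b^2q^+q^-$, which proves~(b). It also shows that the Hessian is negative
definite at $\pi^\pm$. So (c) holds near these two points by Taylor's theorem, and elsewhere by
compactness.
\end{proof}

\end{document}
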